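\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,parskip}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}

\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\hochschild{HH}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Spec{Spec}
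\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\tr{tr}
\newcommand\field{\mathbf{k}}
\newcommand\dd{\mathbf{d}}
\newcommand\ee{\mathbf{e}}
\newcommand\dimvect{\operatorname{\underline{dim}}}
\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\Gm{\mathbb{G}_{\mathrm{m}}}
\newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\tangent{\mathrm{T}}
\newcommand\TA{\mathbb{T}}
\newcommand\sst{\mathrm{sst}}
\newcommand\st{\mathrm{st}}
\newcommand\op{\mathrm{op}}

\title{Endomorphisms and vector fields \\ for arbitrary quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We compute the endomorphism algebra of the universal representation for every quiver, dimension vector and stability parameter. For an acyclic quiver it is a universal localization of the path algebra, and we determine exactly when it is the path algebra itself. We then compute the vector fields on projective quiver moduli, including the singular ones. If a stable representation exists, they are the first Hochschild cohomology of a path algebra, as a Lie algebra, except for certain fivefolds where the difference is the space of quadrics through a del Pezzo surface. This proves a conjecture of Belmans--Brecan--Franzen--Reineke, which we also lift to the identity component of the automorphism group.
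\end{abstract}

\tableofcontents

\section{Introduction}
One variety can be a moduli space of representations for many different quivers. A description of its geometry in terms of a path algebra therefore needs either hypotheses on the quiver, or a way of finding the right one. We take the second route, and use it to describe the endomorphisms of the universal representation and the symmetries of the moduli space.

The field $\field$ is algebraically closed of characteristic~0. Let $Q$ be a finite quiver, $\dd\neq0$ a dimension vector, and $\theta$ a stability parameter for which semistable representations of dimension vector $\dd$ exist. We write $R$ for the representation variety, $\cM$ for the moduli stack of semistable representations, and $X$ for their moduli space. The path algebra acts on the universal representation $\cU=\bigoplus_{i\in Q_0}\cU_i$ on $\cM$, which gives a morphism of algebras
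\begin{equation}
  h\colon\field Q\to\End_\cM(\cU).
\end{equation}
If $X$ is a fine moduli space of stable representations, the target is the endomorphism algebra of the universal bundle on $X$.

The main theorem of Belmans--Brecan--Franzen--Reineke \cite[Theorem~A]{BBFR} states that $h$ is an isomorphism under four assumptions: $Q$ is acyclic, $\dd$ is indivisible, semistability implies stability, and $\dd$ is \emph{amply stable}, i.e., the complement of the stable locus in $R$ has codimension at least~2. It is also understood that $\dd$ is sincere. Earlier, Altmann--Hille \cite{AH} computed the endomorphism algebra for thin dimension vectors and the canonical stability parameter.

We remove all of these assumptions. Let $\TA(Q,\dd)$ be the \emph{trace algebra}, generated by the generic matrices attached to the paths of $Q$ and by the traces of oriented cycles. A \emph{brick} is a representation with only scalar endomorphisms, and \emph{unstable} means not semistable.

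\begin{alphatheorem}
  \label{theorem:endomorphisms}
  Let $r$ be the number of prime divisors of $R$ contained in the unstable locus. There exist $\#\supp\dd-r$ pairwise Hom-orthogonal bricks $E_s$ and positive integers $d'_s$, with $\dd=\sum_sd'_s\dimvect E_s$, such that the quiver $Q'$ with $\dim\Ext^1(E_s,E_t)$ arrows from $s$ to $t$ has the following properties.
  \begin{enumerate}
    \item There is an isomorphism of algebras
      \begin{equation}
        \label{equation:End}
        \End_\cM(\cU)\cong\bigoplus_{s,t\in Q'_0}\Hom_\field(E_s,E_t)\otimes e_t\TA(Q',\dd')e_s.
      \end{equation}
    \item If $Q$ is acyclic, then so is $Q'$, and $\TA(Q',\dd')=\field Q'$. Moreover $h$ is the universal localization of $\field Q$ at the set of morphisms $\sigma$ between finitely generated projective modules such that $\Hom(\sigma,M)$ is bijective for all semistable $M\in R$.
    \item If $Q$ is acyclic, then $h$ is an isomorphism if and only if $\dd$ is sincere and $r=0$.
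  \end{enumerate}
\end{alphatheorem}

The bricks are canonical: $\bigoplus_sE_s^{\oplus d'_s}$ is the unique nilpotent representation whose orbit is a closed subset of the complement of the $r$ divisors.

\paragraph{Vector fields}
Let $Q$ be acyclic. Then $X$ is a normal projective variety, in general singular, and we write $\tangent_X$ for its sheaf of derivations. Derivations of $\field Q$ act on $X$, giving a morphism of Lie algebras
\begin{equation}
  \kappa\colon\hochschild^1(\field Q)\to\HH^0(X,\tangent_X),
\end{equation}
see Section~\ref{subsection:tangent}. The two sides are shown to be isomorphic as vector spaces in \cite[Theorem~B]{BBFR}, under the four assumptions and a stronger form of ample stability. Belmans--Petrella \cite{BP} recently showed that the four assumptions suffice. That there is a natural isomorphism of Lie algebras is \cite[Conjecture~C]{BBFR}.

With strictly semistable representations one new phenomenon appears. We call $(Q,\dd,\theta)$ \emph{special} if stable representations exist, $\dd=2\delta$ with $\langle\delta,\delta\rangle=-1$ for the Euler form, and the representations with a subrepresentation of dimension vector $\delta$ form the only prime divisor in the complement of the stable locus.

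\begin{alphatheorem}
  \label{theorem:vector-fields}
  Let $Q$ be acyclic, and assume that a stable representation of dimension vector $\dd$ exists.
  \begin{enumerate}
    \item Without changing $X$, the triple $(Q,\dd,\theta)$ can be replaced by one in which $Q$ is acyclic and $\dd$ is sincere, and which is either amply stable or special.
    \item If $\dd$ is sincere and amply stable, then $\kappa$ is an isomorphism of Lie algebras.
    \item If $\dd$ is sincere and the triple is special, then $X$ is a fivefold. The moduli space $S$ for $\delta$ and a generic perturbation of $\theta$ is a del Pezzo surface of degree $c\geq5$, and there is an exact sequence
      \begin{equation}
        \label{equation:special}
        0\to\hochschild^1(\field Q)\xrightarrow{\kappa}\HH^0(X,\tangent_X)\to\Sym^2\HH^0(S,\omega_S^{-1})\to\HH^0(S,\omega_S^{-2})\to0.
      \end{equation}
      In particular, the cokernel of $\kappa$ has dimension $c(c-3)/2>0$.
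  \end{enumerate}
\end{alphatheorem}

Part (ii) contains the conjecture. If semistability implies stability, we can use the quiver $Q'$ of Theorem~\ref{theorem:endomorphisms} in (i). By Morita invariance we then get $\HH^0(X,\tangent_X)\cong\hochschild^1(\End_X(\cU))$ with no further hypothesis. Moduli spaces without stable points are products of moduli spaces with stable points (Remark~\ref{remark:products}), so the theorem determines the vector fields on all moduli spaces for acyclic quivers.

The special case has a counterpart for curves: the moduli space of semistable bundles of rank~2 with trivial determinant on a curve of genus~2 is $\mathbb{P}^3$ \cite{NR}, although the curve has no vector fields.

It is also asked in \cite{BBFR} how much of the comparison holds for algebraic groups.

\begin{alphatheorem}
  \label{theorem:automorphisms}
  Let $Q$ be acyclic, and let $\dd$ be sincere and amply stable. Twisting representations by automorphisms of $\field Q$ induces an isomorphism of identity components
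  \begin{equation}
    \Out^0(\field Q)\cong\Aut^0(X).
  \end{equation}
\end{alphatheorem}

The full groups can differ. For the 4-Kronecker quiver $\Out(\field Q)=\mathrm{PGL}_4$ is connected, whereas $\dd=(1,2)$ gives $X=\operatorname{Gr}(2,4)$, whose automorphism group has two components. We do not determine the component group of $\Aut(X)$.

\paragraph{Admissible embeddings}
Under the four assumptions $\cU$ defines a fully faithful functor, by \cite[Theorem~D]{BBFR} and \cite{BP}. In general it defines a localization followed by an embedding.

\begin{alphatheorem}
  \label{theorem:admissible}
  Let $Q$ be acyclic, and let $Q'$ and $r$ be as in Theorem~\ref{theorem:endomorphisms}. The functor $-\otimes^{\mathbf{L}}_{\field Q}\cU$ factors as
  \begin{equation}
    \Db(\field Q^\op)\to\Db((\field Q')^\op)\to\Db(\cM),
  \end{equation}
  where the first functor is a Verdier localization and the second is an admissible embedding. It is fully faithful if and only if $\dd$ is sincere and $r=0$.
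\end{alphatheorem}

\paragraph{Method}
We delete the offending divisors from $R$, and use a theorem of Luna to recognize what is left as coming from a smaller quiver. The model for this is the perpendicular calculus of Geigle--Lenzing \cite{GL} and Schofield \cite{S91}, which starts from an exceptional representation instead of a divisor. For cohomology vanishing we follow \cite{BBFPR,BP}. Vector fields on singular moduli spaces are lifted by a depth argument, in the spirit of Schwarz \cite{Schwarz}.

\section{Quiver moduli}

\paragraph{Construction of the moduli space}
We use King's construction \cite{King}, with the conventions of \cite{BBFR}. Modules are left modules, and $e_j\field Qe_i$ is spanned by the paths from $i$ to $j$. The group $G=\prod_i\mathrm{GL}_{d_i}$ acts on $R=\bigoplus_{a\colon i\to j}\Hom(\field^{d_i},\field^{d_j})$ through its quotient $PG$ by the scalars. We have $\theta(\dd)=0$, and $M\in R$ is semistable (resp.\ stable) if $\theta(\dimvect N)\leq0$ (resp.\ $<0$) for all subrepresentations $0\neq N\subsetneq M$.

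Put $\chi=\prod_i\det(g_i)^{-\theta_i}$ and $B=\bigoplus_{n\geq0}\field[R]^{G,\chi^n}$. The unstable locus is the common zero locus of the elements of $B$ of positive degree, and $X=\operatorname{Proj}B$ is a normal variety, projective over $\Spec\field[R]^G$. The morphism $\pi\colon R^\sst\to X$ is a good quotient. A semistable point is stable if and only if its orbit is closed in $R^\sst$ and its stabilizer is one-dimensional. The stable locus $R^\st$ is a $PG$-torsor over a smooth open subset $X^\st\subseteq X$, which has dimension $1-\langle\dd,\dd\rangle$ if it is non-empty.

The bundle $\cU_i$ is the trivial bundle on $R$ with fiber the $G$-module $\field^{d_i}$, and $x\in\field Q$ acts by an endomorphism $\cU_x$ of $\cU$. We have $\cM=[R^\sst/G]$, so that $\HH^q(\cM,-)=\HH^q(R^\sst,-)^G$.

\paragraph{Perturbations}
A \emph{perturbation} of $\theta$ is a stability parameter $\theta^+$ such that $\theta^+(\ee)$ has the sign of $\theta(\ee)$ whenever $0\leq\ee\leq\dd$ and $\theta(\ee)\neq0$. Examples are $N\theta+\eta$ with $\eta(\dd)=0$ and $N\gg0$. Marking the objects attached to $\theta^+$ with a plus sign, we have
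\begin{equation}
  R^\st\subseteq R_+^\st\subseteq R_+^\sst\subseteq R^\sst,
\end{equation}
and a proper morphism $\rho\colon X_+\to X$ which is an isomorphism over $X^\st$. A parameter is \emph{generic} if the only vectors $0\leq\ee\leq\dd$ on which it vanishes are proportional to $\dd$. Generic perturbations always exist.

\paragraph{Loci of subrepresentations}
For $0\leq\ee\leq\dd$ let $Z_\ee\subseteq R$ be the set of representations with a subrepresentation of dimension vector $\ee$. The unstable locus is the union of the $Z_\ee$ with $\theta(\ee)>0$. The non-stable locus is the union of those with $\theta(\ee)\geq0$ and $\ee\neq0,\dd$.

\begin{lemma}[Schofield]
  \label{lemma:schofield}
  The set $Z_\ee$ is closed and irreducible, and the following hold.
  \begin{enumerate}
    \item Its codimension is at least $-\langle\ee,\dd-\ee\rangle$. Equality holds if some $M\in R$ has a subrepresentation $N$ of dimension vector $\ee$ with $\Hom(N,M/N)=0$.
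    \item We have $Z_\ee=R$ if and only if $\Ext^1(N,N')=0$ for some $N,N'$ of dimension vectors $\ee,\dd-\ee$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By \cite[\S3]{S92} the pairs $N\subseteq M$ form an irreducible variety of dimension $\dim R+\langle\ee,\dd-\ee\rangle$. It is projective over $R$, and its fibers have tangent spaces $\Hom(N,M/N)$. This gives everything except (ii), which is \cite[Theorem~3.3]{S92}.
\end{proof}

The first assertion of the next lemma is \cite[Proposition~2.2]{BPT}.

\begin{lemma}
  \label{lemma:multiples}
  Assume that $\dd=n\delta$, with $n\geq2$, admits a stable representation. Then so does $\delta$, and $\langle\delta,\delta\rangle<0$. Moreover, some semistable brick lies in all of $Z_\delta,Z_{2\delta},\ldots,Z_{(n-1)\delta}$.
\end{lemma}

\begin{proof}
  Suppose that $\delta$ admits no stable representation. By irreducibility and Lemma~\ref{lemma:schofield}(ii) there are non-zero $N,N'$ whose dimension vectors $\ee,\delta-\ee$ satisfy $\theta(\ee)\geq0$, with $\Ext^1(N,N')=0$. Taking $n$ copies of both gives $Z_{n\ee}=R$, a contradiction.

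  From $1-n^2\langle\delta,\delta\rangle=\dim X\geq0$ we get $\langle\delta,\delta\rangle\leq0$. Hence there are pairwise non-isomorphic stable representations $N_1,\ldots,N_n$ of dimension vector $\delta$, and these are Hom-orthogonal. If $\langle\delta,\delta\rangle=0$, then $\Ext^1(N_1,N_2\oplus\cdots\oplus N_n)=0$ and $Z_\delta=R$, again a contradiction.

  Put $M_1=N_1$, and choose non-split extensions $0\to M_m\to M_{m+1}\to N_{m+1}\to0$, which exist as $\langle\delta,m\delta\rangle<0$. There are no non-zero morphisms between $M_m$ and $N_{m+1}$ in either direction. Suppose that $M_m$ is a brick. An endomorphism of $M_{m+1}$ preserves $M_m$, so after subtracting a scalar it factors through $N_{m+1}$. Its image then lies in $M_m$, because the extension does not split, so it is zero. By induction $M_n$ is the required brick.
\end{proof}

\paragraph{The trace algebra}
By Le Bruyn--Procesi \cite[Theorem~1]{LP}, the ring $\field[R]^G$ is generated by the traces of oriented cycles. The trace algebra $\TA(Q,\dd)$ is thus the $\field[R]^G$-span of the $\cU_p$, where $p$ runs over all paths. The following consequence is standard.

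\begin{lemma}
  \label{lemma:trace-algebra}
  The algebra of equivariant endomorphisms of $\cU$ on $R$ is $\TA(Q,\dd)$. If $Q$ is acyclic and $\dd$ is sincere, then $\field Q\to\TA(Q,\dd)$ is an isomorphism.
\end{lemma}

\begin{proof}
  Add an arrow $b\colon j\to i$ to $Q$. The trace pairing identifies equivariant morphisms $\cU_i\to\cU_j$ with the invariants of the new quiver which are linear in $b$. These are spanned over $\field[R]^G$ by the functions $\tr(M_bM_p)$, for $p$ a path in $Q$ from $i$ to $j$. This proves the first claim.

  If $Q$ is acyclic, then $\field[R]^G=\field$. If $\dd$ is also sincere, consider representations whose matrices vanish outside the upper left entry. On these, distinct paths from $i$ to $j$ give distinct monomials, so the $\cU_p$ are linearly independent.
\end{proof}

\section{Removing divisors}

\begin{definition}
  Let $Z\subset R$ be a possibly empty union of prime divisors of the form $Z_\ee$. We say that $Z$ is \emph{removable} if $\field[R\setminus Z]^{G,\chi^n}=\field[R]^{G,\chi^n}$ for all $n\geq0$.
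\end{definition}

We will recognize removable divisors using the following lemma.

\begin{lemma}
  \label{lemma:extension}
  Let $\theta^+$ be a perturbation of $\theta$, possibly $\theta$ itself, with $R_+^\sst\neq\emptyset$. Every regular function on $R_+^\sst$ which is semi-invariant of weight $\chi^n$, for some $n\geq0$, extends to $R$.
\end{lemma}

\begin{proof}
  Let $g$ be such a function, and let $0\neq b\in B_m$ with $m>0$. The invariant function $g^m/b^n$ is regular on the preimage under $\rho$ of the affine open subset $X_b$. As $\rho$ is proper, it is integral over $\field[X_b]\subseteq\field[R_b]$. So $g$ is regular on $R_b$, by normality.

  Let $v$ be the valuation of a prime divisor of $R$. Among finitely many homogeneous generators of $B$ over $B_0$, choose $b\in B_m$ with $\lambda=v(b)/m$ minimal. Then $\lambda\geq0$, and $v\geq t\lambda$ on $B_t$ for all $t$. For $N\gg0$ we have $gb^N\in B_{n+Nm}$, whence $v(g)\geq n\lambda\geq0$. Thus $g$ has no poles.
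\end{proof}

The main tool is the global form of the slice theorem \cite[\S III.1, Corollaire~2]{Luna}.

\begin{theorem}[Luna]
  \label{theorem:luna}
  Let a reductive group $\Gamma$ act on a smooth affine variety $V$ with $\field[V]^\Gamma=\field$. Let $x$ be a point of the closed orbit, and let $N_x$ be the normal space to the orbit at $x$. There is an equivariant isomorphism $V\cong\Gamma\times^{\Gamma_x}N_x$ sending $x$ to $[1,0]$.
\end{theorem}

Below, primes mark the objects attached to a second triple $(Q',\dd',\theta')$.

\begin{proposition}
  \label{proposition:removal}
  Let $Z$ be removable with $r$ components, and put $V=R\setminus Z$. There is a point $E=\bigoplus_sE_s\otimes\field^{d'_s}$ of $V$, where the $E_s$ are pairwise Hom-orthogonal bricks and $d'_s>0$, with the following properties. Let $Q'$ be the quiver with $\dim\Ext^1(E_s,E_t)$ arrows from $s$ to $t$, and put $\theta'_s=\theta(\dimvect E_s)$.
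  \begin{enumerate}
    \item There is an equivariant isomorphism $V\cong G\times^{G'}R'$ sending $E$ to $[1,0]$. As an equivariant vector bundle, $\cU|_{R'}$ is $\bigoplus_sE_s\otimes\cU'_s$.
    \item We have $X\cong X'$ and $(R')^\sst=R'\cap R^\sst$, and the points of $R'\cap R^\st$ are $\theta'$-stable.
    \item We have $\#Q'_0=\#\supp\dd-r$. If $Q$ is acyclic, then so is $Q'$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The variety $V$ is smooth and affine. Rescaling all arrows defines an action of $\Gm$ which commutes with $G$ and preserves every $Z_\ee$. As $\field[V]^G=\field[R]^G$, the group $\Gamma=G\times\Gm$ has only constant invariants on $V$.

  The fiber of $V\to\Spec\field[V]^G$ over the image of $0\in R$ contains a unique closed $G$-orbit $G\cdot E$. By uniqueness this orbit is preserved by $\Gm$, so it is the closed $\Gamma$-orbit. Theorem~\ref{theorem:luna} exhibits $V$ as a homogeneous vector bundle over it. Since $G$ is transitive on the base,
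  \begin{equation}
    V\cong G\times^{\Aut(E)}\Ext^1(E,E).
  \end{equation}
  The stabilizer $\Aut(E)$ of a point in a closed orbit is reductive. Its normal unipotent subgroup $1+\operatorname{rad}\End(E)$ is therefore trivial, so $\End(E)$ is semisimple and $E$ decomposes as stated. Then $\Aut(E)=G'$, and
  \begin{equation}
    \Ext^1(E,E)=\bigoplus_{s,t}\Ext^1(E_s,E_t)\otimes\Hom(\field^{d'_s},\field^{d'_t})=R'.
  \end{equation}
  The bundle $\cU$ is trivial, and its fiber is $\bigoplus_sE_s\otimes\field^{d'_s}$ as a $G'$-module. This proves (i).

  The character $\chi$ restricts to $\chi'$ on $G'$. By removability, restriction to $R'$ is thus an isomorphism $B\cong B'$. This identifies the moduli spaces and the semistable loci. The claim on stable points follows from their description by closed orbits and stabilizers, which proves (ii).

  The equivariant Picard group $\Pic^G(V)$ is the character group of $G$ modulo the weights of equations $f_1,\ldots,f_r$ for the components of $Z$. These weights are linearly independent, since an invariant Laurent monomial in the $f_j$ is a unit of $\field[V]^G\subseteq\field[R]$, hence constant. On the other hand, $\Pic^G(V)=\Pic^{G'}(R')$ is the character group of $G'$. Comparing ranks gives the number of vertices. If $Q$ is acyclic, then $\field[R']^{G'}=\field[R]^G=\field$. As $\dd'$ is sincere, $Q'$ cannot have an oriented cycle.
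\end{proof}

Iterating the construction gives the first part of Theorem~\ref{theorem:vector-fields}.

\begin{proof}[Proof of Theorem~\ref{theorem:vector-fields}(i)]
  Passing to the support, we may assume that $\dd$ is sincere. A prime divisor in the non-stable locus is some $Z_\ee$ with $\theta(\ee)\geq0$. Suppose that $\ee$ is not proportional to $\dd$. Then there is a perturbation with $\theta^+(\ee)>0$. The set $R_+^\sst$ contains $R^\st$ and is disjoint from $Z_\ee$, so $Z_\ee$ is removable by Lemma~\ref{lemma:extension}. Proposition~\ref{proposition:removal} gives a triple with the same moduli space and one vertex less. Its quiver is acyclic, its dimension vector is sincere, and it admits stable representations.

  After finitely many steps, every prime divisor in the non-stable locus is of the form $Z_{m\delta}$, where $\dd=n\delta$ with $\delta$ indivisible and $0<m<n$. If there is none, $\dd$ is amply stable. Otherwise Lemmas~\ref{lemma:schofield} and~\ref{lemma:multiples} give $1\geq-m(n-m)\langle\delta,\delta\rangle>0$. Hence $n=2$ and $\langle\delta,\delta\rangle=-1$, and the triple is special.
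\end{proof}

\section{Global sections}

\subsection{The endomorphism bundle}

\begin{proof}[Proof of Theorem~\ref{theorem:endomorphisms}]
  Let $Z$ be the union of the $r$ unstable prime divisors. It is removable by Lemma~\ref{lemma:extension}, and we apply Proposition~\ref{proposition:removal}. The open subset $R^\sst\subseteq V$ has complement of codimension at least~2. So $\Lambda=\End_\cM(\cU)$ is the algebra of $G$-equivariant endomorphisms of $\cU|_V$, which is the algebra of $G'$-equivariant endomorphisms of $\bigoplus_sE_s\otimes\cU'_s$ on $R'$. Now Lemma~\ref{lemma:trace-algebra} gives \eqref{equation:End}.

  Let $Q$ be acyclic. Then $Q'$ is acyclic and $\TA(Q',\dd')=\field Q'$, so $\Lambda$ is finite-dimensional, hereditary and Morita equivalent to $\field Q'$. It acts on the fiber of $\cU$ at each $M\in V$, and restricting this module along $h$ gives back $M$. At the point $E$, which is the origin of $R'$, it acts through $\Lambda/\operatorname{rad}\Lambda=\prod_s\End_\field(E_s)$. The simple $\Lambda$-modules therefore restrict to the $E_s$.

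  We claim that restriction $\Ext^q_\Lambda(E,E)\to\Ext^q_{\field Q}(E,E)$ is bijective for all $q$. For $q=0$ this is the Hom-orthogonality of the bricks $E_s$, and for $q\geq2$ both sides vanish. Every self-extension of the $\field Q$-module $E$ is the pullback of $\cU$ along a tangent vector to $V$ at $E$, and is thus an extension of $\Lambda$-modules. So the map for $q=1$ is surjective. Both sides have dimension $\dim R'$, which proves the claim.

  By induction on length, restriction preserves all Ext groups between finite-dimensional $\Lambda$-modules. This means that $h$ is a homological epimorphism \cite[Theorem~4.4]{GL}. A homological epimorphism out of a hereditary ring is a universal localization \cite[Theorem~6.1]{KS}, so $h$ is the universal localization at the set of all $\sigma$ for which $\Lambda\otimes\sigma$ is invertible. The functor $\Hom_\Lambda(-,\cU)$ from finitely generated projective $\Lambda$-modules to vector bundles on $\cM$ is fully faithful. Hence $\Lambda\otimes\sigma$ is invertible if and only if the morphism of vector bundles $\Hom_{\field Q}(\sigma,\cU)$ is, which can be tested on fibers. This proves (ii).

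  If $h$ is an isomorphism, counting simple modules gives $\#Q_0=\#\supp\dd-r$, so $\dd$ is sincere and $r=0$. Conversely, if $r=0$ then $V=R$, and for sincere $\dd$ we conclude by Lemma~\ref{lemma:trace-algebra}.
\end{proof}

\begin{example}
  We revisit the counterexample in \cite[\S4.2]{BBFR}. The quiver has an arrow $a\colon1\to2$, an arrow $1\to3$ and two arrows $2\to3$, with $\dd=(1,1,1)$ and $\theta=(2,-1,-1)$. The only unstable divisor is $\{M_a=0\}$, and $\End_X(\cU)$ is obtained from $\field Q$ by inverting $a$. The two bricks have dimension vectors $(1,1,0)$ and $(0,0,1)$, and $Q'$ is the 3-Kronecker quiver. So $\Hom(\cU_2,\cU_3)$ has dimension~3, and $\hochschild^1(\field Q')=\mathfrak{sl}_3$ accounts for all vector fields on $X=\mathbb{P}^2$.
\end{example}

We will also need the higher cohomology. For amply stable $\dd$ the inequality \eqref{equation:inequality} below is \cite[Theorem~A]{BP}. We include a proof under the hypothesis we need, using the same rearrangement of the sum.

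\begin{proposition}
  \label{proposition:vanishing}
  If the unstable locus has codimension at least~2, then $\HH^{\geq1}(\cM,\cU_i^\vee\otimes\cU_j)=0$ for all $i,j\in Q_0$.
\end{proposition}

\begin{proof}
  Let $0=M_0\subset\cdots\subset M_\ell=M$ be the Harder--Narasimhan filtration of an unstable representation, for the slope $\theta/\dim$. Let $\dd^m$ and $\mu_m$ be the dimension vector and slope of $M_m/M_{m-1}$, so that $\mu_1>\cdots>\mu_\ell$. Teleman quantization \cite{Teleman}, \cite[Theorem~3.29]{HL}, as worked out for quivers in \cite[\S3]{BBFPR}, shows that restriction from $R$ to $R^\sst$ preserves the invariant cohomology of $\cU_i^\vee\otimes\cU_j$, provided that
  \begin{equation}
    \label{equation:inequality}
    \mu_1-\mu_\ell<-\sum_{m<n}(\mu_m-\mu_n)\langle\dd^m,\dd^n\rangle
  \end{equation}
  for every such $M$. The left side bounds the weights of the bundle along the stratum of $M$, and the right side is the weight of the determinant of its conormal bundle. Only unstable strata enter, so strictly semistable points are allowed. As $R$ is affine, it remains to check \eqref{equation:inequality}.

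  Put $\ee^m=\dimvect M_m$ for $0<m<\ell$. The slopes show that $\Hom(M_m,M/M_m)=0$ and $\theta(\ee^m)>0$. By Lemma~\ref{lemma:schofield}(i) the number $-\langle\ee^m,\dd-\ee^m\rangle$ is the codimension of the unstable set $Z_{\ee^m}$, so it is at least~2. The right side of \eqref{equation:inequality} equals
  \begin{equation}
    -\sum_{m=1}^{\ell-1}(\mu_m-\mu_{m+1})\langle\ee^m,\dd-\ee^m\rangle\geq2(\mu_1-\mu_\ell),
  \end{equation}
  which proves the inequality.
\end{proof}

\subsection{The tangent sheaf}
\label{subsection:tangent}
In this subsection and the next, $Q$ is acyclic, $\dd$ is sincere, and stable representations exist.

Let $\Der_0(\field Q)$ be the Lie algebra of derivations vanishing on the idempotents $e_i$. Evaluation on arrows identifies it with $\bigoplus_{a\colon i\to j}e_j\field Qe_i$. Its quotient by the inner derivations of the elements of $\bigoplus_i\field e_i$ is $\hochschild^1(\field Q)$, and the Gerstenhaber bracket is induced by the commutator.

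To $\partial\in\Der_0(\field Q)$ we attach the vector field $\widehat\partial\colon M\mapsto(M_{\partial a})_{a\in Q_1}$ on $R$. Applied to matrix entries it satisfies $\widehat\partial(\cU_x)=\cU_{\partial x}$ for all $x\in\field Q$, by the Leibniz rule. It follows that $\partial\mapsto\widehat\partial$ preserves commutators. The field $\widehat\partial$ is $G$-invariant, so it descends to $X$. For inner $\partial$ it is tangent to the orbits and descends to zero. This defines the morphism of Lie algebras $\kappa$.

The action of the Lie algebra $\mathfrak{pg}$ of $PG$ defines an equivariant sheaf $\cT$ on $R$ by the sequence
\begin{equation}
  \label{equation:T}
  0\to\mathfrak{pg}\otimes\cO_R\to\tangent_R\to\cT\to0.
\end{equation}
On the fiber at $M$ the first map has kernel $\End(M)/\field$, so it is generically injective and the sequence is exact. The sheaf $\cT$ has projective dimension at most~1, is locally free at bricks, and restricts to $\pi^*\tangent_{X^\st}$ on $R^\st$.

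\begin{lemma}
  \label{lemma:stack}
  If the unstable locus has codimension at least~2, then $\partial\mapsto\widehat\partial$ induces an isomorphism $\hochschild^1(\field Q)\cong\HH^0(\cM,\cT)$, and $\HH^{\geq1}(\cM,\cT)=0$.
\end{lemma}

\begin{proof}
  We have $\tangent_R=\bigoplus_{a\colon i\to j}\cU_i^\vee\otimes\cU_j$, and $\mathfrak{pg}\otimes\cO_R$ is a complement to $\cO_R$ in $\bigoplus_i\cU_i^\vee\otimes\cU_i$. Neither has higher cohomology on $\cM$, by Proposition~\ref{proposition:vanishing}. By Theorem~\ref{theorem:endomorphisms}(iii) their spaces of sections are $\Der_0(\field Q)$ and $(\bigoplus_i\field e_i)/\field$, and the first map in \eqref{equation:T} sends an element of the latter to its inner derivation.
\end{proof}

It remains to lift vector fields from $X$ to the stack.

\begin{proof}[Proof of Theorem~\ref{theorem:vector-fields}(ii)]
  Let $\theta^+$ be a generic perturbation. Then $\dd$ is also amply stable for $\theta^+$. We claim that the closed set $Y\subseteq R_+^\sst$ of representations which are not bricks has codimension at least~3.

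  Write $\dd=n\delta$ with $\delta$ indivisible. Stable representations are bricks, so $Y$ lies in the union of the sets $Z_{m\delta}\cap R_+^\sst$ for $0<m<n$. Each of these is irreducible of codimension at least~2. Each contains a brick, by Lemma~\ref{lemma:multiples} applied to $\theta^+$. This proves the claim.

  The sheaf $\cT$ has depth at least~2 at every point of $R_+^\sst$ of codimension at least~2. Indeed, it is locally free outside $Y$, and at points of $Y$ the Auslander--Buchsbaum formula applies. Its sections thus extend uniquely from $R^\st$ to $R_+^\sst$. Lemma~\ref{lemma:stack} for $\theta^+$ now gives
  \begin{equation}
    \hochschild^1(\field Q)\cong\HH^0(R_+^\sst,\cT)^G\cong\HH^0(R^\st,\cT)^G\cong\HH^0(X^\st,\tangent_{X^\st}).
  \end{equation}
  This composition is $\kappa$ followed by restriction to $X^\st$. The restriction is injective because $\tangent_X$ is torsion-free, so $\kappa$ is bijective.
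\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:automorphisms}]
  Let $A$ be the group of automorphisms of $\field Q$ fixing every $e_i$. It is open in the vector space $\bigoplus_{a\colon i\to j}e_j\field Qe_i$, hence connected, and its Lie algebra is $\Der_0(\field Q)$. The inner automorphisms in $A$ are the conjugations by units of $\bigoplus_i\field e_i$, and form a torus $T$. So $A/T$ is a connected subgroup of $\Out(\field Q)$ with Lie algebra $\hochschild^1(\field Q)$, and therefore equals $\Out^0(\field Q)$.

  The group $A$ acts on $R$ by $(\varphi\cdot M)_a=M_{\varphi^{-1}(a)}$. This action commutes with $G$, and it is faithful by Lemma~\ref{lemma:trace-algebra}. The torus $T$ acts as the center of $G$ does. We obtain a morphism $A/T\to\Aut^0(X)$ with differential $\kappa$, which is surjective by Theorem~\ref{theorem:vector-fields}(ii).

  Suppose that $\varphi\in A$ acts trivially on $X$. As $R^\st\to X^\st$ is a torsor, there is a unique morphism $g\colon R^\st\to PG$ with $\varphi\cdot M=g(M)\cdot M$. It is equivariant for conjugation. It extends to $R$, because $PG$ is affine and $\dd$ is amply stable. It then lifts to $\widetilde g\colon R\to G$, because $\Pic R=0$. Write
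  \begin{equation}
    \gamma\,\widetilde g(M)\,\gamma^{-1}=u(\gamma,M)\,\widetilde g(\gamma\cdot M),\qquad\gamma\in G,
  \end{equation}
  with $u$ an invertible function on $G\times R$. Such a function does not depend on $M$. Taking determinants at $M=0$ shows that $u$ has finite order, so $u=1$ as $G$ is connected.

  The components of $\widetilde g$ are thus equivariant endomorphisms of the $\cU_i$, and these are scalars by Lemma~\ref{lemma:trace-algebra}. Hence $\varphi$ acts on $R$ as an element of $T$, and $\varphi\in T$.
\end{proof}

\subsection{The special fivefolds}
Let $(Q,\dd,\theta)$ be special, so that $\dim X=1-4\langle\delta,\delta\rangle=5$. The divisor $Z_\delta$ contains semistable representations by Lemma~\ref{lemma:multiples}, so the unstable locus has codimension at least~2. The triple remains special when $\theta$ is perturbed.

In the next two lemmas we assume that $\theta$ is generic. The moduli space $S$ for $\delta$ is then a fine moduli space, and a smooth projective surface. The set $D=X\setminus X^\st$ consists of the points $N\oplus N'$ with $N,N'\in S$, and we let $\Delta\subset D$ be the locus where $N\cong N'$. Both carry the reduced structure. We write $\tangent_X(-\log D)$ for the sheaf of vector fields preserving the ideal of $D$.

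\begin{lemma}
  \label{lemma:local}
  The variety $X$ is smooth, and $D\cong\Sym^2S$ is a divisor which is smooth outside $\Delta$. Near a point of $\Delta$ there are \'etale coordinates $z_1,z_2,u_{11},u_{12},u_{22}$ in which $D$ is defined by $u_{11}u_{22}-u_{12}^2$ and $\Delta$ by the $u_{ij}$. Moreover $(\pi_*\cT)^G\cong\tangent_X(-\log D)$.
\end{lemma}

\begin{proof}
  The functor $(\pi_*-)^G$ is exact. So \eqref{equation:T} gives a morphism $(\pi_*\cT)^G\to\tangent_X$, whose image $\mathcal{L}$ consists of the vector fields which locally lift to invariant vector fields. By Lemma~\ref{lemma:multiples} the semistable non-bricks have codimension at least~2, so $\cT$ is torsion-free on $R^\sst$. The morphism is an isomorphism over $X^\st$, and is therefore injective.

  By the \'etale slice theorem \cite{Luna,AL}, near a polystable point $M$ we may compute $X$ and $D$ using the action of $\Aut(M)$ on $\Ext^1(M,M)$. The same holds for $\mathcal{L}$, since an invariant vector field on $G\times^{\Aut(M)}\Ext^1(M,M)$ is the sum of one induced from the fiber and one tangent to the orbits. There are two cases.

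  If $M=N\oplus N'$ with $N\not\cong N'$, the group acts through $\Gm$ on coordinates $z_1,\ldots,z_4,x,y$ of weights $0,0,0,0,1,-1$. The quotient has coordinates $z_1,\ldots,z_4,t=xy$, and $D=\{t=0\}$. The invariant vector fields are generated by the $\partial_{z_i}$, $x\partial_x$ and $y\partial_y$. These induce the $\partial_{z_i}$ and $t\partial_t$, so $\mathcal{L}=\tangent_X(-\log D)$ near $M$. Such points are dense in $D$, hence $\mathcal{L}\subseteq\tangent_X(-\log D)$ everywhere.

  If $M=N\oplus N$, we have $\mathrm{GL}_2$ acting by conjugation on pairs of $2\times2$ matrices. Let $z_1,z_2$ be their traces and $C_1,C_2$ their traceless parts. Classically, the invariants form a polynomial ring in the $z_i$ and the $u_{ij}=\tr(C_iC_j)$, and a pair is reducible if and only if $f=u_{11}u_{22}-u_{12}^2$ vanishes.

  After subtracting a multiple of the Euler field in the $u_{ij}$, a vector field preserving $(f)$ annihilates $f$. The three non-zero partial derivatives of $f$ form a regular sequence, so their relations are generated by the Koszul relations. Hence $\tangent_X(-\log D)$ is generated by the $\partial_{z_i}$, the Euler field, and $\mathfrak{so}(f)$. The $\partial_{z_i}$ lift to translations by scalar matrices. The others lift to the action of $\mathfrak{gl}_2$ by linear combinations of $C_1$ and $C_2$. Thus $\mathcal{L}=\tangent_X(-\log D)$.

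  Finally, direct sum defines a bijective morphism $\Sym^2S\to D$. The local equations show that $D$ is normal, so this is an isomorphism.
\end{proof}

\begin{lemma}
  \label{lemma:normal-bundle}
  The surface $S$ is a del Pezzo surface of degree at least~5, and $\cO_D(D)$ pulls back to $\omega_S^{-1}\boxtimes\omega_S^{-1}$ on $S\times S$.
\end{lemma}

\begin{proof}
  The surface $S$ is unirational, hence rational. Remove the unstable divisors for $(Q,\delta,\theta)$ by Proposition~\ref{proposition:removal}. Semistability still implies stability for the new triple, so Lemma~\ref{lemma:stack} gives $\HH^1(S,\tangent_S)=0$. A rational surface with this property is a del Pezzo surface of degree at least~5, see \cite{BC}. (The reference works over $\mathbb{C}$, which suffices as $S$ is defined over $\mathbb{Q}$.)

  Since $\Pic(S\times S)=\Pic S\oplus\Pic S$, the pullback of $\cO_D(D)$ has the form $L\boxtimes L$. In particular $\cO_X(D)|_\Delta\cong L^2$, where we identify $\Delta$ with $S$.

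  The equation of $D$ vanishes to order~2 along $\Delta$. So the conormal bundle $\mathcal{C}$ of $\Delta$ in $X$ equals the conormal sheaf of the diagonal in $\Sym^2S$, which is $\Sym^2\Omega_S$. Thus $\det\mathcal{C}\cong\omega_S^3$. The leading term of the equation is a section of $\Sym^2\mathcal{C}\otimes L^2$, which is an everywhere non-degenerate quadratic form by Lemma~\ref{lemma:local}. Its discriminant trivializes $(\det\mathcal{C})^2\otimes L^6\cong(\omega_S\otimes L)^6$. As $\Pic S$ is torsion-free, $L\cong\omega_S^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:vector-fields}(iii)]
  First let $\theta$ be generic. By Lemma~\ref{lemma:local} the partial derivatives of a local equation of $D$ generate the ideal $\cI_\Delta\subset\cO_D$. Applying vector fields to the equation thus gives an exact sequence
  \begin{equation}
    0\to\tangent_X(-\log D)\to\tangent_X\to\cI_\Delta\otimes\cO_D(D)\to0.
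  \end{equation}
  By Lemmas~\ref{lemma:stack} and~\ref{lemma:local} the first sheaf has global sections $\hochschild^1(\field Q)$ and no higher cohomology. So $\kappa$ is injective, and its cokernel is the space of sections of $\cO_D(D)$ vanishing on $\Delta$.

  The involution of $S\times S$ acts on the pullback $\omega_S^{-1}\boxtimes\omega_S^{-1}$ of $\cO_D(D)$, trivially over the diagonal, and hence by exchanging the factors. Therefore $\HH^0(D,\cO_D(D))=\Sym^2\HH^0(S,\omega_S^{-1})$, and restriction to $\Delta$ is the multiplication map to $\HH^0(S,\omega_S^{-2})$. This map is surjective, since the anticanonical embedding of $S$ is projectively normal \cite[\S8.3]{Dolgachev}. We obtain \eqref{equation:special}, and the cokernel of $\kappa$ has dimension $\binom{c+2}{2}-(3c+1)=c(c-3)/2$.

  For arbitrary $\theta$, take a generic perturbation and consider $\rho\colon X_+\to X$. A prime divisor contracted by $\rho$ lies outside $\rho^{-1}(X^\st)$. It is Cartier as $X_+$ is smooth, so its preimage in $R_+^\sst$ is a divisor of representations which are not $\theta$-stable. It can therefore only be $D$. But $\rho(D)$ contains the four-dimensional family of sums of two $\theta$-stable representations of dimension vector $\delta$, which exist by Lemma~\ref{lemma:multiples}.

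  So $\rho$ contracts no divisor, and is an isomorphism in codimension~1. Tangent sheaves of normal varieties are reflexive, hence $X$ and $X_+$ have the same vector fields, compatibly with $\kappa$.
\end{proof}

\begin{example}
  The following two triples are special, as one checks with Lemma~\ref{lemma:schofield}(i).

  For the 3-Kronecker quiver with $\dd=(2,2)$ and $\theta=(1,-1)$ we have $S=\mathbb{P}^2$ and $X=\mathbb{P}^5$, a case which also needs separate treatment in \cite{RS}. The sequence \eqref{equation:special} reads $35=8+27$ on dimensions.

  For the 5-subspace quiver with $\dd=(2,2,2,2,2;4)$ and $\theta=(2,2,2,2,2;-5)$, the space $X$ parametrizes five lines in $\mathbb{P}^3$, and $S$ is the quintic del Pezzo surface. The quiver is a tree, so $\hochschild^1(\field Q)=0$, and yet $\HH^0(X,\tangent_X)$ has dimension~5.
\end{example}

\begin{remark}
  \label{remark:products}
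  Let $Q$ be acyclic, and drop the assumption that stable representations exist. Let $\dd^1,\ldots,\dd^\ell$ be the distinct dimension vectors of the stable factors of a general semistable representation, with multiplicities $m_1,\ldots,m_\ell$, and let $X_s$ be the moduli space for $\dd^s$. By Derksen--Weyman \cite[\S3]{DW}, see also \cite[Theorem~1]{CK}, we have $X\cong\prod_s\Sym^{m_s}X_s$, and $m_s\geq2$ only if $X_s$ is a point or $\mathbb{P}^1$. Each factor is thus a projective space or is covered by Theorem~\ref{theorem:vector-fields}, and $\HH^0(X,\tangent_X)$ is the direct sum of the contributions of the factors.
\end{remark}

\section{The functor associated to the universal representation}
We finish by combining the description of $\Lambda=\End_\cM(\cU)$ with cohomology vanishing for the smaller quiver.

\begin{proof}[Proof of Theorem~\ref{theorem:admissible}]
  The functor is the composition of $-\otimes^{\mathbf{L}}_{\field Q}\Lambda$ and $-\otimes^{\mathbf{L}}_\Lambda\cU$, and $\Db(\Lambda^\op)$ is equivalent to $\Db((\field Q')^\op)$. As $h$ is a homological epimorphism, the first functor has a fully faithful right adjoint, so it is a Verdier localization.

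  In the proof of Theorem~\ref{theorem:endomorphisms} we removed only unstable points. Proposition~\ref{proposition:removal} therefore gives $\cM\cong\cM'$ and $\cU\cong\bigoplus_sE_s\otimes\cU'_s$, and the unstable locus of $R'$ has codimension at least~2. By Proposition~\ref{proposition:vanishing} we have $\Ext^{\geq1}_\cM(\cU,\cU)=0$. So the second functor is fully faithful on the shifts of the generator $\Lambda$, and hence on $\Db(\Lambda^\op)$.

  Its image is generated by the $\cU'_s$, which form an exceptional collection when ordered along the arrows of $Q'$. Since $\cM$ is smooth and $X$ is projective, the graded Hom spaces in $\Db(\cM)$ are finite-dimensional, so the image is admissible.

  On endomorphisms of the free module $\field Q$ the composition induces $h$. It is thus fully faithful if and only if $h$ is an isomorphism, and we conclude by Theorem~\ref{theorem:endomorphisms}(iii).
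\end{proof}

If $X$ is a fine moduli space of stable representations, a twist of $\cU$ by a line bundle descends to $X$, and the same proof applies with $\Db(X)$ in place of $\Db(\cM)$.

\end{document}
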